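\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\mN}{m_{\omega}^{\mathcal{N}}}
\newcommand{\mS}{m_{\omega}^{S}}
\newcommand{\eps}{\varepsilon}

\title{Size of the variational gap and solutions at all frequencies
for combined power-type scalar field equations
with the Sobolev critical exponent in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the least action among all nontrivial solutions of
$-\Delta u+\omega u=|u|^{p-1}u+|u|^{4}u$ in $\R^{3}$ with $1<p\le 3$.
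Above a threshold frequency the Nehari level equals the energy $m_{\infty}$ of the
Talenti function and is not attained. We estimate the resulting gap at every frequency.
For $p<3$, positive solutions survive strictly beyond the threshold, and while they
exist the least action is attained and is smaller than $\sqrt{2}\,m_{\infty}$.
When they disappear, it jumps into $[2m_{\infty},7m_{\infty})$
(see Theorems \ref{thm-1} and \ref{thm-2}).
In particular, the equation itself has no threshold. It has infinitely many complex-valued
solutions at every frequency, and real-valued ones at all large frequencies
(see Theorems \ref{thm-3} and \ref{thm-4}).
\end{abstract}

\section{Introduction}

This paper is concerned with the solutions $u\in H^{1}(\R^{3};\mathbb{C})\setminus\{0\}$ of
\begin{equation}\label{sp}
-\Delta u+\omega u-|u|^{p-1}u-|u|^{4}u=0,\qquad \omega>0,\quad 1<p<5 .
\end{equation}
They are the profiles of the standing waves $e^{i\omega t}u$ of the corresponding
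Schr\"odinger equation. The action and the Nehari functional are
\begin{align*}
\cS_{\omega}(u)&:=\tfrac12\|\nabla u\|_{2}^{2}+\tfrac{\omega}{2}\|u\|_{2}^{2}
-\tfrac{1}{p+1}\|u\|_{p+1}^{p+1}-\tfrac16\|u\|_{6}^{6},\\
\mathcal{N}_{\omega}(u)&:=\|\nabla u\|_{2}^{2}+\omega\|u\|_{2}^{2}
-\|u\|_{p+1}^{p+1}-\|u\|_{6}^{6}.
\end{align*}
We compare the two variational values
\begin{align}
\mN&:=\inf\{\cS_{\omega}(u)\colon u\neq0,\ \mathcal{N}_{\omega}(u)=0\}
=\inf_{u\ne0}\max_{t>0}\cS_{\omega}(tu),\label{mN}\\
\mS&:=\inf\{\cS_{\omega}(u)\colon u\neq 0\mbox{ solves \eqref{sp}}\},\qquad \inf\emptyset:=\infty .
\end{align}
A minimizer for $\mN$ is called a ground state. It solves \eqref{sp}, so $\mN=\mS$
whenever one exists. The natural unit of action is the energy of the Talenti function:
\[
m_{\infty}:=\tfrac13\|W\|_{6}^{6},\qquad W(x):=\big(1+|x|^{2}/3\big)^{-1/2}.
\]
One always has $0<\mN\le m_{\infty}$. Our starting point is the following result.

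\begin{proposition}[Akahori, Ibrahim, Kikuchi and Nawa \cite{AIKN}]\label{prop-AIKN}
Assume $1<p\le3$. There is $\omega_{c}\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item[\rm (i)] Ground states exist for $\omega<\omega_{c}$, and also for $\omega=\omega_{c}$
if $p<3$. Up to phase and translation they are positive and radial.
\item[\rm (ii)] $\mN=m_{\infty}$ for $\omega\ge\omega_{c}$, and no ground state exists
for $\omega>\omega_{c}$.
\item[\rm (iii)] $\mN<\mS$ for all $\omega>\omega_{c}$ if $p<3$, and for all sufficiently
large $\omega$ if $p=3$.
\end{enumerate}
\end{proposition}

Wei and Wu \cite{WW} also obtained such a threshold. For $p=3$, Zhang and Wang \cite{ZW}
proved that $\omega_{c}=3\pi^{2}/64$. Positive solutions, which are radial up to
translation \cite{GNN}, were studied in \cite{DPG,WW,AIKSW}. The most complete description
of them is the following one.

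\begin{proposition}[Song and Zou {\cite[Theorems 1.1--1.3]{SZ}}]\label{prop-SZ}\mbox{}
\begin{enumerate}
\item[\rm (i)] Assume $1<p<3$. For each $a>0$ there is exactly one frequency $\omega=\ell(a)$ at
which \eqref{sp} has a positive radial solution $u_{a}$ with $u_{a}(0)=a$. The function $\ell$
is real analytic, tends to $0$ as $a\to0$ and as $a\to\infty$, and satisfies $\ell'>0$ near $0$.
The operator $-\Delta+\omega-pu_{a}^{p-1}-5u_{a}^{4}$ has a nontrivial radial kernel
if and only if $\ell'(a)=0$. In that case its Morse index on $H^{1}(\R^{3};\R)$ is one.
\item[\rm (ii)] Assume $p=3$. A positive solution exists if and only if $\omega<3\pi^{2}/64$.
\end{enumerate}
\end{proposition}

For $1<p<3$ we put $\omega_{+}:=\max\ell$. Positive solutions then exist exactly for
$\omega\le\omega_{+}$, and there are finitely many radial ones at each frequency.

These results do not say how large the gap in Proposition \ref{prop-AIKN} (iii) is. They do not
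even exclude that it holds for large $\omega$ only because \eqref{sp} has no solution at all.
The aim of this paper is to settle both points. Put
\[
\kappa_{p}:=\frac{4}{p+1}\sqrt{\frac{2}{5-p}} .
\]
This number decreases from $\sqrt2$ to $1$ as $p$ increases from $1$ to $3$.

\begin{theorem}\label{thm-1}
Assume $1<p<3$. Then $\omega_{c}<\omega_{+}$, and the following holds.
\begin{enumerate}
\item[\rm (i)] If $\omega_{c}<\omega\le\omega_{+}$, then $m_{\infty}<\mS\le\kappa_{p}m_{\infty}$.
The value $\mS$ is attained, and every minimizer is a positive solution up to a constant phase.
\item[\rm (ii)] If $\omega>\omega_{+}$, then $2m_{\infty}\le\mS<7m_{\infty}$.
\item[\rm (iii)] If $\omega\ge\omega_{c}$, then no solution has its action in
$(\kappa_{p}m_{\infty},2m_{\infty})$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-2}
Assume $p=3$. Then $\mN=\mS$ if and only if $\omega<3\pi^{2}/64$. For all
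$\omega\ge3\pi^{2}/64$ we have $2m_{\infty}\le\mS<7m_{\infty}$.
\end{theorem}

Thus, for $1<p\le3$, the equality $\mN=\mS$ holds precisely when a ground state exists.
The next two theorems show that the non-existence in Propositions \ref{prop-AIKN} and
\ref{prop-SZ} does not extend to general solutions.

\begin{theorem}\label{thm-3}
Assume $1<p<5$. For every $\omega>0$, the equation \eqref{sp} has a sequence of
complex-valued solutions whose actions tend to infinity.
\end{theorem}

\begin{theorem}\label{thm-4}
Assume $1<p<5$. For every $N\ge1$ there is $\omega_{N}$ such that for $\omega>\omega_{N}$ the
equation \eqref{sp} has at least $N$ real-valued sign-changing solutions with distinct actions.
These actions stay bounded as $\omega\to\infty$.
\end{theorem}

\begin{remark}
At a frequency without positive solutions there is no radial solution of any kind
(see Appendix \ref{app}). For $1<p\le 3$, the high-frequency solutions above are therefore
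not radial about any point.
\end{remark}

\begin{remark}
Several questions remain open. For $\omega>\omega_{+}$ we do not know whether $\mS$ is attained,
and we do not claim that the constants $2$ and $7$ are optimal. We do not know whether real-valued
solutions exist at all frequencies. Nor do we prove that there are exactly two positive solutions
for each $\omega<\omega_{+}$. That is known for small $\omega$ \cite{AIKSW}, and for $p$ close to
$3$ \cite[Theorem 1.5]{SZ}.
\end{remark}

Let us indicate where the methods come from. The constant $\kappa_{p}$ is obtained with Hersch's
conformal test functions \cite{Hersch}. The lower bound $2m_{\infty}$ is a complex-valued version of
the classical energy doubling for nodal solutions (cf.\ \cite{Weth}). Equivariant minimization for
critical problems, and rings of bubbles as test functions, appear in \cite{Clapp,CPW}. The vortex
ansatz goes back to Lions \cite{Lions}. Theorem \ref{thm-4} uses the perturbation method of
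\cite{AB}, applied to the solutions of \cite{DMPP,MW}. Sign-changing solutions of the critical
equation that vanish at the pole of the stereographic projection were used for other problems
in \cite{PV,SWY}.

One observation is common to Theorems \ref{thm-1} (ii) through \ref{thm-4}. Concentration is
favourable at high frequency because $W\notin L^{2}(\R^{3})$. A profile which does belong to
$L^{2}(\R^{3})$ can always lower its action by spreading out, as it does in five or more dimensions.

\medskip
\noindent{\bf Notation}.\\
{\rm (i)}~$\|\cdot\|_{q}$ is the norm of $L^{q}(\R^{3})$, and $\langle x\rangle:=(1+|x|^{2})^{1/2}$.\\
{\rm (ii)}~We put $\gamma:=\frac{5-p}{2}\in(0,2)$ and $v_{\lambda}(x):=\lambda^{-1/2}v(x/\lambda)$.
This scaling preserves $\|\nabla v\|_{2}$ and $\|v\|_{6}$, and
\begin{equation}\label{scaling}
\|v_{\lambda}\|_{2}^{2}=\lambda^{2}\|v\|_{2}^{2},\qquad
\|v_{\lambda}\|_{p+1}^{p+1}=\lambda^{\gamma}\|v\|_{p+1}^{p+1},\qquad
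\|v\|_{p+1}^{p+1}\le\|v\|_{2}^{\gamma}\|v\|_{6}^{p+1-\gamma}.
\end{equation}
{\rm (iii)}~$\cJ(u):=\frac{p-1}{2(p+1)}\|u\|_{p+1}^{p+1}+\frac13\|u\|_{6}^{6}$.
Then $\cS_{\omega}(u)=\cJ(u)$ whenever $\mathcal{N}_{\omega}(u)=0$.\\
{\rm (iv)}~Solutions to \eqref{sp} are bounded and of class $C^{2}$. A nontrivial solution
$v\in\dot H^{1}(\R^{3})$ of
\begin{equation}\label{crit}
-\Delta v=|v|^{4}v
\end{equation}
satisfies $\frac13\|v\|_{6}^{6}\ge m_{\infty}$ by Sobolev's inequality. It also satisfies
$|v|\lesssim\langle x\rangle^{-1}$, by the Brezis--Kato theorem applied to $v$ and to its Kelvin transform.

\section{Action of solutions}\label{sec-2}

\subsection{Solutions which are not positive}

\begin{lemma}\label{lem-nodal}
Assume $1<p<5$. Let $u$ solve \eqref{sp} and put $\varphi:=\Re u$. Suppose that
$\Omega_{1},\dots,\Omega_{N}$ are disjoint measurable sets with
$\varphi_{j}:=\varphi\mathbf{1}_{\Omega_{j}}\in H^{1}(\R^{3})\setminus\{0\}$.
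Then $\cS_{\omega}(u)\ge N\mN$.
\end{lemma}

\begin{proof}
The function $G(s):=\frac{1}{p+1}s^{(p+1)/2}+\frac16s^{3}$ is convex on $[0,\infty)$, and
\begin{equation}\label{lin}
-\Delta\varphi+\omega\varphi=2G'(|u|^{2})\varphi .
\end{equation}
Testing \eqref{lin} with $\varphi_{j}$ and using the convexity, we find for every $t>0$ that
\[
\cS_{\omega}(t\varphi_{j})
=\int_{\Omega_{j}}\big\{G'(|u|^{2})t^{2}\varphi^{2}-G(t^{2}\varphi^{2})\big\}\,dx
\le\int_{\Omega_{j}}\big\{G'(|u|^{2})|u|^{2}-G(|u|^{2})\big\}\,dx .
\]
The last integrand is the density of $\cJ(u)$, which is nonnegative. We take the maximum in $t$,
use \eqref{mN} and sum over $j$.
\end{proof}

\begin{corollary}\label{cor-double}
Assume $1<p<5$. If a nontrivial solution $u$ to \eqref{sp} is not a constant multiple of a
positive function, then $\cS_{\omega}(u)\ge2\mN$.
\end{corollary}

\begin{proof}
After a change of phase, $\varphi=\Re u\not\equiv0$. If $\varphi$ had one sign, then \eqref{lin}
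would show that $0$ is the lowest eigenvalue of $-\Delta+\omega-2G'(|u|^{2})$. This eigenvalue is
simple, so $u$ would be a multiple of the positive function $|\varphi|$. Hence $\varphi$ changes sign,
and Lemma \ref{lem-nodal} applies to the sets $\{\pm\varphi>0\}$.
\end{proof}

\subsection{Positive solutions}

\begin{lemma}\label{lem-hersch}
Assume $1<p<5$. Let $u$ be a positive radial solution to \eqref{sp} such that
$L:=-\Delta+\omega-pu^{p-1}-5u^{4}$ has Morse index one. Then $\cS_{\omega}(u)\le\kappa_{p}m_{\infty}$.
\end{lemma}

\begin{proof}
Put $h:=(p-1)u^{p+1}+4u^{6}$, so that $uLu=-h$. For real $\rho\in W^{1,\infty}(\R^{3})$,
integration by parts gives
\[
\langle L(u\rho),u\rho\rangle=\int u^{2}|\nabla\rho|^{2}-\int h\rho^{2},\qquad
\langle L(u\rho),u\rangle=-\int h\rho .
\]
Since $\langle Lu,u\rangle<0$ and the Morse index is one, it follows that
\begin{equation}\label{poincare}
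\int h\rho^{2}\le\int u^{2}|\nabla\rho|^{2}\qquad\mbox{whenever }\int h\rho=0 .
\end{equation}
For $\mu>0$, consider the inverse stereographic projection
\begin{equation}\label{stereo}
\Phi^{\mu}(x):=\frac{\big(2\sqrt3\,\mu x,\ 3\mu^{2}-|x|^{2}\big)}{3\mu^{2}+|x|^{2}}\in S^{3},
\qquad |\nabla\Phi^{\mu}|^{2}=4W_{\mu}^{4}.
\end{equation}
Its first three components are orthogonal to $h$ by symmetry. The integral $\int h\Phi^{\mu}_{4}$
runs from $-\int h$ to $\int h$ as $\mu$ runs through $(0,\infty)$, so it vanishes for some $\mu$.
We add the inequalities \eqref{poincare} for the four components and apply H\"older's inequality:
\[
(p-1)\|u\|_{p+1}^{p+1}+4\|u\|_{6}^{6}\le4\int u^{2}W_{\mu}^{4}\le4\|u\|_{6}^{2}\|W\|_{6}^{4}.
\]
With $b:=\|u\|_{6}^{2}/\|W\|_{6}^{2}$, this yields
\[
\frac{\cJ(u)}{m_{\infty}}\le\frac{6}{p+1}(b-b^{3})+b^{3}=\frac{2}{p+1}(3b-\gamma b^{3})
\le\frac{4}{(p+1)\sqrt{\gamma}}=\kappa_{p}.\qedhere
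\]
\end{proof}

\begin{proposition}\label{prop-positive}
Assume $1<p<3$. Every positive solution $u$ to \eqref{sp}, at any frequency, satisfies
$\cS_{\omega}(u)\le\kappa_{p}m_{\infty}$.
\end{proposition}

\begin{proof}
Put $s(a):=\cS_{\ell(a)}(u_{a})$. The decreasing functions $u_{a}$ depend continuously on $a$ on
compact sets, and they decay exponentially, locally uniformly in $a$. Hence $s$ is continuous.
Where $\ell'\neq0$, the solution is radially nondegenerate. By the implicit function theorem it
then depends on the frequency in a $C^{1}$ way, and
\[
s'(a)=\tfrac12\ell'(a)\|u_{a}\|_{2}^{2}.
\]
If $\ell'(a)>0$, let $a_{1}$ be the first zero of $\ell'$ to the right of $a$. If $\ell'(a)<0$, let
$a_{1}$ be the first zero to the left. Both exist by Proposition \ref{prop-SZ} (i). If $\ell'(a)=0$,
put $a_{1}:=a$. In each case $s(a)\le s(a_{1})$ and $u_{a_{1}}$ has Morse index one.
Lemma \ref{lem-hersch} completes the proof.
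\end{proof}

\begin{proposition}\label{prop-strict}
Assume $1<p<3$. Then $\omega_{c}<\omega_{+}$.
\end{proposition}

\begin{proof}
Let $Q$ be a positive radial ground state at $\omega_{c}$. We work in the space of real radial
functions, on the affine hyperplane $Q+Q^{\perp}$. Near $Q$, the functional
$\mathcal{E}_{\omega}(v):=\max_{t>0}\cS_{\omega}(tv)$ has a gradient of class $C^{1}$ in $(v,\omega)$.
It is homogeneous of degree zero, so its critical points on the hyperplane correspond one-to-one
to the radial solutions near $Q$.

For $\omega\ge\omega_{c}$ close to $\omega_{c}$, such solutions have action close to $m_{\infty}=\mN$.
By Corollary \ref{cor-double} they are positive. There are finitely many positive radial solutions
at $\omega_{c}$, so $Q$ is an isolated critical point of $\mathcal{E}_{\omega_{c}}$.

The Hessian of $\mathcal{E}_{\omega_{c}}$ at $Q$ is a compact perturbation of an isomorphism. The
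Lyapunov--Schmidt reduction to its finite-dimensional kernel gives functions $j_{\omega}$, defined
near $0$ and continuous in $\omega$, whose critical points are those of $\mathcal{E}_{\omega}$ near $Q$.
Since $Q$ is a minimizer and an isolated critical point, $j_{\omega_{c}}$ has a strict local minimum
at $0$. Hence $j_{\omega}$ has a local minimum near $0$ for all $\omega$ slightly larger than
$\omega_{c}$. This gives positive solutions at these frequencies.
\end{proof}

\section{Equivariant minimizers}\label{sec-3}

Let $R_{\theta}$ be the rotation by the angle $\theta$ about the $x_{3}$-axis. We consider pairs
$(\Gamma,l)$ of two kinds: either $\Gamma=\{2\pi j/7\colon 0\le j\le 6\}$ and $l=1$, or
$\Gamma=[0,2\pi)$ and $l\ge1$ is an integer. Put
\begin{align*}
H_{\Gamma}&:=\{u\in H^{1}(\R^{3})\colon u\circ R_{\theta}=e^{il\theta}u
\mbox{ for all }\theta\in\Gamma\},\\
m_{\omega}^{\Gamma}&:=\inf_{u\in H_{\Gamma}\setminus\{0\}}\max_{t>0}\cS_{\omega}(tu).
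\end{align*}
By symmetric criticality, a minimizer lying on the Nehari manifold solves \eqref{sp}.
We write $|\Gamma|\in\{7,\infty\}$ for the cardinality of $\Gamma$.

\begin{lemma}\label{lem-spread}
Assume $1<p<5$ and $\omega>0$. Let $v\in\dot H^{1}(\R^{3})\setminus\{0\}$ solve \eqref{crit} and
satisfy $v\circ R_{\theta}=e^{il\theta}v$ for all $\theta\in\Gamma$. Then
$m_{\omega}^{\Gamma}<\frac13\|v\|_{6}^{6}$.
\end{lemma}

\begin{proof}
Put $g:=|v|^{4}v$. Then $|g|\lesssim\langle x\rangle^{-5}$, and $\int g=0$ by the equivariance.
Hence $|\widehat g(\xi)|\lesssim|\xi|$, and $\widehat v=|\xi|^{-2}\widehat g$ is square integrable.
Thus $v\in H_{\Gamma}$. By \eqref{scaling} and $\|\nabla v\|_{2}^{2}=\|v\|_{6}^{6}$,
\[
\cS_{\omega}(tv_{\lambda})=\Big(\frac{t^{2}}{2}-\frac{t^{6}}{6}\Big)\|v\|_{6}^{6}
+\frac{\omega t^{2}}{2}\lambda^{2}\|v\|_{2}^{2}-\frac{t^{p+1}}{p+1}\lambda^{\gamma}\|v\|_{p+1}^{p+1}.
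\]
The maximizing $t$ tends to $1$ as $\lambda\to0$. Since $\gamma<2$, the maximum is smaller than
$\frac13\|v\|_{6}^{6}$ for small $\lambda$.
\end{proof}

\begin{proposition}\label{prop-equiv}
Assume $1<p<5$ and $\omega>0$. If $m_{\omega}^{\Gamma}<|\Gamma|\,\mN$, then \eqref{sp} has a
nontrivial solution $u\in H_{\Gamma}$ with $\cS_{\omega}(u)=m_{\omega}^{\Gamma}$.
\end{proposition}

\begin{proof}
{\bf Step 1.}~Ekeland's principle gives $u_{j}\in H_{\Gamma}\setminus\{0\}$ with
\[
\mathcal{N}_{\omega}(u_{j})=0,\qquad \cJ(u_{j})\to m_{\omega}^{\Gamma},\qquad
\cS_{\omega}'(u_{j})\to0\ \mbox{ in }H^{-1}(\R^{3}).
\]
The sequence is bounded in $H^{1}$. By $\mathcal{N}_{\omega}(u_{j})=0$ and \eqref{scaling}, it is
bounded away from $0$ in $L^{6}$. By \cite{Gerard}, a bounded sequence in $\dot H^{1}$ which does not
tend to $0$ in $L^{6}$ has a nonzero weak limit after translations and dilations. So, along a subsequence,
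\[
\lambda_{j}^{1/2}u_{j}(y_{j}+\lambda_{j}\,\cdot\,)\rightharpoonup v\neq0\quad\mbox{in }\dot H^{1}(\R^{3}).
\]
The left-hand side has $L^{2}$-norm $O(\lambda_{j}^{-1})$, so $\lambda_{j}$ is bounded.
We may therefore assume that one of the following holds.
\begin{enumerate}
\item[(a)] $\lambda_{j}=1$. Then $v$ solves \eqref{sp}, and we put $e:=\cJ(v)$.
\item[(b)] $\lambda_{j}\to0$. Then $v$ solves \eqref{crit}, and we put $e:=\frac13\|v\|_{6}^{6}$.
\end{enumerate}
In both cases $e\ge\mN$, and $e\le m_{\omega}^{\Gamma}$ by Fatou's lemma.

\noindent{\bf Step 2.}~Suppose that the distance from $y_{j}$ to the axis, divided by $\lambda_{j}$,
tends to infinity. Fix $R>0$ and a finite $N\le|\Gamma|$. For large $j$, the ball
$B(y_{j},R\lambda_{j})$ has $N$ disjoint images under $\Gamma$, and $|u_{j}|$ is $\Gamma$-invariant.
Letting $j\to\infty$ and then $R\to\infty$, we obtain $m_{\omega}^{\Gamma}\ge Ne\ge N\mN$.
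This contradicts the hypothesis.

\noindent{\bf Step 3.}~After translating $v$, we may thus take $y_{j}$ on the axis. Then $v$ is
equivariant. In case (b), Lemma \ref{lem-spread} gives $m_{\omega}^{\Gamma}<e$, which is impossible.
In case (a), $v$ is a solution in $H_{\Gamma}$ with $\cS_{\omega}(v)=e\le m_{\omega}^{\Gamma}$,
and hence equality holds.
\end{proof}

\begin{lemma}\label{lem-seven}
Assume $1<p<5$, $\omega>0$ and $|\Gamma|=7$. Then $m_{\omega}^{\Gamma}<7m_{\infty}$.
\end{lemma}

\begin{proof}
Put $\zeta:=e^{2\pi i/7}$, $e_{j}:=R_{2\pi j/7}(1,0,0)$, $B_{j}:=W_{\lambda}(\cdot-e_{j})$ and
\[
U:=\sum_{j=0}^{6}\zeta^{j}B_{j}.
\]
Since $\sum\zeta^{j}=0$, we have $U=O(|x|^{-2})$ at infinity, and so $U\in H_{\Gamma}$.
As $\lambda\to0$, we have $\int B_{0}^{5}B_{j}=12\pi\lambda|e_{0}-e_{j}|^{-1}+o(\lambda)$ for $j\neq0$. Hence
\[
\eta:=\sum_{j=1}^{6}\cos\frac{2\pi j}{7}\int B_{0}^{5}B_{j}=12\pi\Sigma\lambda+o(\lambda),
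\qquad \Sigma:=\sum_{j=1}^{3}\frac{\cos(2\pi j/7)}{\sin(\pi j/7)} .
\]
Here $\Sigma>\frac{0.62}{0.44}-\frac{0.23}{0.78}-1>0$.

With $K:=\|W\|_{6}^{6}$ we have $\|\nabla U\|_{2}^{2}=7(K+\eta)$. By convexity,
$|U|^{6}\ge B_{0}^{6}+6B_{0}^{5}\,\Re(U-B_{0})$. We integrate this over $B(e_{0},\frac14)$.
Outside this ball, the integrals of $B_{0}^{5}B_{j}$ are $O(\lambda^{3})$ for $0\le j\le 6$.
The seven rotated balls are disjoint, so $\|U\|_{6}^{6}\ge7(K+6\eta+O(\lambda^{3}))$. Therefore
\[
\frac{\|\nabla U\|_{2}^{3}}{3\|U\|_{6}^{3}}\le7m_{\infty}\Big(1-\frac{3\eta}{2K}+o(\lambda)\Big)<7m_{\infty}
\]
for small $\lambda$. Fix such a $\lambda$. By \eqref{scaling}, $\max_{t}\cS_{\omega}(tU_{\mu})$
converges to the left-hand side as $\mu\to0$.
\end{proof}

\section{Proofs of Theorems \ref{thm-1}, \ref{thm-2} and \ref{thm-3}}

Let $1<p\le 3$ and $\omega\ge\omega_{c}$, so that $\mN=m_{\infty}$. Lemma \ref{lem-seven} and
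Proposition \ref{prop-equiv} show that
\begin{equation}\label{upper}
\mS<7m_{\infty}.
\end{equation}
By Corollary \ref{cor-double}, every solution with action less than $2m_{\infty}$ is positive up to a
constant phase.

\begin{proof}[Proof of Theorem \ref{thm-1}]
The inequality $\omega_{c}<\omega_{+}$ is Proposition \ref{prop-strict}. The claim (iii) follows from
the preceding remark and Proposition \ref{prop-positive}. For $\omega>\omega_{+}$ there is no
positive solution, so the same remark and \eqref{upper} give (ii).

Let $\omega_{c}<\omega\le\omega_{+}$. The positive radial solutions form a finite nonempty set, and
their actions are at most $\kappa_{p}m_{\infty}<2m_{\infty}$. Hence $\mS\le\kappa_{p}m_{\infty}$ is
attained, and only by positive solutions up to phase. If $\mS=m_{\infty}$, a minimizer would be a
ground state, contrary to Proposition \ref{prop-AIKN} (ii). This proves (i).
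\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Here $\omega_{c}=3\pi^{2}/64$ by \cite[Theorem 1.2]{ZW}. For $\omega<\omega_{c}$ a ground state exists,
so $\mN=\mS$. For $\omega\ge\omega_{c}$ there is no positive solution by Proposition \ref{prop-SZ} (ii),
so $\mS\ge2m_{\infty}$. The upper bound is \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
Take $\Gamma=[0,2\pi)$ and $l\ge1$. The hypothesis of Proposition \ref{prop-equiv} holds automatically.
We obtain a minimizer $e^{il\theta}U(r,x_{3})$ in cylindrical coordinates. Replacing $U$ by $|U|$ does
not increase $\max_{t}\cS_{\omega}(t\,\cdot)$, so there is a solution of this form with $U\ge0$.
Its real part $U\cos l\theta$ vanishes on the boundaries of $2l$ congruent sectors. By
Lemma \ref{lem-nodal}, its action is at least $2l\,\mN$, which tends to infinity with $l$.
\end{proof}

\section{Proof of Theorem \ref{thm-4}}

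\subsection{Preliminaries}

All functions in this section are real-valued. Let $\mathcal{G}$ be the identity component of the
M\"obius group of $\R^{3}\cup\{\infty\}$. It acts on $\dot H^{1}(\R^{3})$ by isometries which preserve
\eqref{crit} and the $L^{6}$-norm. A solution $Q$ to \eqref{crit} is called nondegenerate if the kernel
of $-\Delta-5Q^{4}$ in $\dot H^{1}(\R^{3})$ is the tangent space to the orbit $\mathcal{G}Q$ at $Q$.

\begin{proposition}[\cite{DMPP}, {\cite[Theorem 1.1]{MW}}]\label{prop-MW}
The equation \eqref{crit} has nondegenerate sign-changing solutions $Q\in\dot H^{1}(\R^{3})$ with
arbitrarily large energy $E(Q):=\frac13\|Q\|_{6}^{6}$.
\end{proposition}

Put $\eps:=\omega^{-(5-p)/(p-1)}$ and $\mu:=\omega^{-2/(p-1)}$, so that $\omega\mu^{2}=\mu^{\gamma}=\eps$.
Then $\cS_{\omega}(v_{\mu})=I_{\eps}(v)$, where
\[
I_{\eps}(v):=\frac12\|v\|_{\eps}^{2}-\frac16\|v\|_{6}^{6}-\frac{\eps}{p+1}\|v\|_{p+1}^{p+1},\qquad
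\|v\|_{\eps}^{2}:=\|\nabla v\|_{2}^{2}+\eps\|v\|_{2}^{2}.
\]
Theorem \ref{thm-4} follows by applying the next result to $N$ solutions with different energies.

\begin{proposition}\label{prop-real}
Assume $1<p<5$, and let $Q$ be as in Proposition \ref{prop-MW}. For all small $\eps>0$, the functional
$I_{\eps}$ has a sign-changing critical point $v^{\eps}\in H^{1}(\R^{3})$, and $I_{\eps}(v^{\eps})\to E(Q)$
as $\eps\to0$.
\end{proposition}

Write $Q_{g}:=gQ$ for $g\in\mathcal{G}$. By the Iwasawa decomposition, $g$ is uniquely a rotation
$k\in SO(4)$ of $S^{3}$, followed by a dilation $\lambda>0$ and a translation. We have
$Q=W\cdot(q\circ\Phi^{1})$ with $\Phi^{1}$ as in \eqref{stereo}, where $q$ is a smooth sign-changing
function on $S^{3}$. Therefore $Q_{k}\in L^{2}(\R^{3})$ exactly when $q\circ k^{-1}$ vanishes at
$\Phi^{1}(\infty)$. Such $k$ form a nonempty compact set $\mathcal{K}\subset SO(4)$, and
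$|Q_{k}|\lesssim\langle x\rangle^{-2}$ uniformly on $\mathcal{K}$.

On $(0,\infty)\times\mathcal{K}$ we define
\[
\Psi(g):=\frac12\|Q_{g}\|_{2}^{2}-\frac{1}{p+1}\|Q_{g}\|_{p+1}^{p+1}
=\frac{\lambda^{2}}{2}\|Q_{k}\|_{2}^{2}-\frac{\lambda^{\gamma}}{p+1}\|Q_{k}\|_{p+1}^{p+1}.
\]
The two norms on the right are bounded above and below on $\mathcal{K}$, and $0<\gamma<2$.
So we can fix $\Lambda>1$ and $g_{0}\in(\Lambda^{-1},\Lambda)\times\mathcal{K}$ such that
\begin{equation}\label{boundary}
\Psi(g_{0})<\Psi(\lambda,k)\qquad\mbox{for }\lambda\in\{\Lambda^{-1},\Lambda\},\ k\in\mathcal{K}.
\end{equation}
Everything below is invariant under translations. All estimates are uniform for
$(\lambda,k)\in\mathcal{C}:=[\Lambda^{-1},\Lambda]\times SO(4)$.

Choose elements $X_{1},\dots,X_{d}$ of the Lie algebra such that the functions $X_{i}Q$ form an
orthonormal basis of the kernel of $-\Delta-5Q^{4}$. Put $Z_{i}(g):=gX_{i}Q$. These functions depend
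smoothly on $g$ in $\dot H^{1}$ and form an orthonormal basis of the kernel of $-\Delta-5Q_{g}^{4}$.

Finally, put $P_{\eps}:=(-\Delta+\eps)^{-1}(-\Delta)$. Then $(P_{\eps}f,v)_{\eps}=\int\nabla f\cdot\nabla v$.
Uniformly for $f$ in compact subsets of $\dot H^{1}$, we have $P_{\eps}f\to f$ in $\dot H^{1}$ and
$\|P_{\eps}f\|_{\eps}\to\|\nabla f\|_{2}$ as $\eps\to0$.

\subsection{Proof of Proposition \ref{prop-real}}

\noindent{\bf Step 1.}~We estimate the approximate solution $U:=P_{\eps}Q_{g}$. Put $D:=Q_{g}-U$ and
\[
M=M_{\eps}(g):=\int_{\R^{3}}\frac{|\xi|^{2}}{|\xi|^{2}+\eps}|\widehat{Q_{g}}(\xi)|^{2}\,d\xi .
\]
Then $M\gtrsim1$ and $\eps M\to0$. Plancherel's theorem gives
\begin{equation}\label{fourier}
\|U\|_{2}^{2}\le M,\qquad\|\nabla D\|_{2}^{2}\le\eps M,\qquad\int Q_{g}^{5}D=\eps M .
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\|D\|_{\infty}^{2}\lesssim\eps^{2}M\int_{\R^{3}}\frac{d\xi}{|\xi|^{2}(|\xi|^{2}+\eps)}\lesssim\eps^{3/2}M .
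\]
Since $Q_{g}^{4}\in L^{1}\cap L^{\infty}$, we deduce that
\begin{align}
\|Q_{g}^{5}-U^{5}\|_{6/5}^{2}&\lesssim\|D\|_{\infty}^{2}+\|D\|_{6}^{10}=o(\eps M),\label{err-1}\\
\Big|\int\big(U^{6}-Q_{g}^{6}+6Q_{g}^{5}D\big)\Big|&\lesssim\|D\|_{\infty}^{2}+\|D\|_{6}^{6}=o(\eps M).\label{err-2}
\end{align}
Moreover, \eqref{scaling} and \eqref{fourier} imply
\begin{equation}\label{sub}
\eps\|v\|_{p+1}^{p+1}\lesssim\eps^{1-\gamma/2}\|v\|_{\eps}^{p+1}\quad(v\in H^{1}),\qquad
\|U\|_{p+1}^{p+1}\lesssim M^{\gamma/2}\lesssim M .
\end{equation}

We have $I_{\eps}'(U)=Q_{g}^{5}-U^{5}-\eps|U|^{p-1}U$. Let $\|\cdot\|_{*}$ be the norm dual to
$\|\cdot\|_{\eps}$. By \eqref{sub} and $\|U\|_{\eps}\lesssim 1$,
\[
\big\|\eps|U|^{p-1}U\big\|_{*}^{2}\lesssim\eps^{2-\frac{\gamma}{p+1}}\|U\|_{p+1}^{p-1}\|U\|_{p+1}^{p+1}
\lesssim\eps^{1-\gamma/2}\,\eps M .
\]
Also $\|U\|_{\eps}^{2}=\int Q_{g}^{5}U=\|Q\|_{6}^{6}-\eps M$. Together with \eqref{err-1} and
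\eqref{err-2}, this yields
\begin{equation}\label{expansion}
\|I_{\eps}'(U)\|_{*}^{2}=o(\eps M),\qquad
I_{\eps}(U)=E(Q)+\Big(\frac12+o(1)\Big)\eps M-\frac{\eps}{p+1}\|U\|_{p+1}^{p+1}.
\end{equation}

\noindent{\bf Step 2.}~Let $Y_{g}$ be the orthogonal complement of the functions $P_{\eps}Z_{i}(g)$
with respect to $(\cdot,\cdot)_{\eps}$. We claim that the operator on $Y_{g}$ associated with the form
$\|w\|_{\eps}^{2}-5\int Q_{g}^{4}w^{2}$ has a uniformly bounded inverse for small $\eps$.

This operator is the identity minus a compact operator. So, if the claim fails, there are
$\eps_{j}\to0$, $g_{j}\to g$ and $w_{j}\in Y_{g_{j}}$ with $\|w_{j}\|_{\eps_{j}}=1$ and
\begin{equation}\label{linear}
w_{j}-5(-\Delta+\eps_{j})^{-1}(Q_{g_{j}}^{4}w_{j})=\sum_{i}c_{ij}P_{\eps_{j}}Z_{i}(g_{j})+o(1).
\end{equation}
The coefficients $c_{ij}$ are bounded. We may assume that $c_{ij}\to c_{i}$ and
$w_{j}\rightharpoonup w$ in $\dot H^{1}$. Then $w$ is orthogonal to every $Z_{i}(g)$ in $\dot H^{1}$.
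Testing \eqref{linear} with $P_{\eps_{j}}f$ for $f\in\dot H^{1}$ gives in the limit
\[
\int\big(\nabla w\cdot\nabla f-5Q_{g}^{4}wf\big)=\sum_{i}c_{i}\int\nabla Z_{i}(g)\cdot\nabla f .
\]
The choice $f=Z_{i}(g)$ shows that $c_{i}=0$. Nondegeneracy then forces $w=0$. Testing \eqref{linear}
with $w_{j}$, we find $1=5\int Q_{g_{j}}^{4}w_{j}^{2}+o(1)\to0$, a contradiction.

\noindent{\bf Step 3.}~By \eqref{sub} and $\|D\|_{6}\to0$, the Hessian $I_{\eps}''(U+w)$ differs from the
form in Step 2 by $O(\|w\|_{\eps})+o(1)$ for $\|w\|_{\eps}\le1$. The contraction mapping principle gives
a unique small $w=w_{\eps}(g)\in Y_{g}$ such that
\[
\nabla I_{\eps}(U+w)=\sum_{i}c_{i}P_{\eps}Z_{i}(g)
\]
for some numbers $c_{i}$. It satisfies $\|w\|_{\eps}\lesssim\|I_{\eps}'(U)\|_{*}=o(1)$, and it is of class
$C^{1}$ in $g$ by the implicit function theorem. By \eqref{expansion}, the reduced function
$J_{\eps}(g):=I_{\eps}(U+w)$ obeys
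\begin{equation}\label{reduced}
\frac{J_{\eps}(g)-E(Q)}{\eps}=\Big(\frac12+o(1)\Big)M_{\eps}(g)-\frac{1}{p+1}\|P_{\eps}Q_{g}\|_{p+1}^{p+1}.
\end{equation}

If $g$ is a critical point of $J_{\eps}$, then $U+w$ is a critical point of $I_{\eps}$. Indeed, let
$\partial_{j}$ denote the derivative along $g\exp(tX_{j})$ at $t=0$. Then $\partial_{j}U=P_{\eps}Z_{j}$.
Differentiating the orthogonality relation gives
$(P_{\eps}Z_{i},\partial_{j}w)_{\eps}=-\int\nabla\partial_{j}Z_{i}\cdot\nabla w=o(1)$. Hence
$0=\partial_{j}J_{\eps}=\sum_{i}c_{i}(\delta_{ij}+o(1))$ for all $j$, and every $c_{i}$ vanishes.

\noindent{\bf Step 4.}~Let $g_{\eps}$ minimize $J_{\eps}$ on $\mathcal{C}$. Since $Q_{g_{0}}\in L^{2}$,
the right-hand side of \eqref{reduced} at $g_{0}$ converges to $\Psi(g_{0})$. At $g_{\eps}$ it is therefore
at most $\Psi(g_{0})+o(1)$. By \eqref{sub} and $\gamma<2$, it follows that $M_{\eps}(g_{\eps})$ is bounded.

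Let $g$ be the limit of $g_{\eps}$ along a sequence $\eps\to0$. The functions $P_{\eps}Q_{g_{\eps}}$ converge
to $Q_{g}$ in $L^{6}$, and they are bounded in $L^{2}$ by \eqref{fourier}. Thus $Q_{g}\in L^{2}$ with
$\|Q_{g}\|_{2}^{2}\le\liminf M_{\eps}(g_{\eps})$, and the convergence also holds in $L^{p+1}$.
Consequently $\Psi(g)\le\Psi(g_{0})$, and \eqref{boundary} shows that $g$ is an interior point of $\mathcal{C}$.

Hence $g_{\eps}$ is an interior minimum for all small $\eps$. By translation invariance it is a critical
point of $J_{\eps}$ on $\mathcal{G}$, and Step 3 gives a critical point $v^{\eps}$ of $I_{\eps}$. We have
$\|v^{\eps}-Q_{g_{\eps}}\|_{6}\to0$, so $v^{\eps}$ changes sign. Finally, $I_{\eps}(v^{\eps})\to E(Q)$ by
\eqref{reduced}. \qed

\appendix
\section{Non-existence of radial solutions}\label{app}

We recall the standard shooting argument showing that if \eqref{sp} has a nontrivial radial solution,
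then it has a positive one. Put $f(s):=-\omega s+|s|^{p-1}s+s^{5}$ and $F(s):=\int_{0}^{s}f$. Let $U_{a}$
solve $U''+\frac2rU'+f(U)=0$ with $U(0)=a>0$ and $U'(0)=0$. By uniqueness for the initial value problem,
a radial solution is $U_{a}$ times a constant phase for some $a$. So we may assume that the open set
$A:=\{a\colon U_{a}\mbox{ has a zero}\}$ is nonempty.

The energy $\frac12(U_{a}')^{2}+F(U_{a})$ is nonincreasing. If it becomes negative before any zero of
$U_{a}$, then $a\notin A$. This is an open condition on $a$, and it holds for small $a$. Hence
$a_{0}:=\inf A$ is positive, and $U_{a_{0}}$ is a positive function with nonnegative energy.

For $s>0$, the inequality $F(s)\ge0$ implies $f(s)>0$. Thus every critical point of $U_{a_{0}}$ is a strict
maximum, and $U_{a_{0}}$ decreases to a limit $s$ with $f(s)=0\le F(s)$. So $s=0$, the decay is
exponential, and $U_{a_{0}}$ is a positive solution to \eqref{sp}.

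\end{document}
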